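\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Noncommutative manifolds beyond quivers and curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

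\begin{document}

\begin{abstract}
J. Cuntz and D. Quillen proposed formally smooth algebras as noncommutative manifolds. The standard examples are assembled from quivers and curves. In this note we prove that the Clifford algebra of a smooth cubic threefold is formally smooth and that, for a very general cubic, it cannot be assembled in this way, not even birationally. In the other direction, we show that on any $m$-dimensional moduli space of simple representations of a noncommutative manifold, the holomorphic forms of degree $m$ and $m-1$ are generated by one-forms. Hence Kapranov's formal structure on an affine piece of a K3 surface does not come from an affine formally smooth algebra.
\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be an affine (that is, finitely generated) associative $\C$-algebra and let $\Omega^1A$ be the kernel of the multiplication $A\otimes A\to A$. Unadorned tensor products are over $\C$. One calls $A$ \emph{formally smooth} if every algebra map $A\to T/I$, with $I$ a nilpotent ideal, lifts to $T$. It is enough to test this when $I^2=0$, and it is equivalent to projectivity of the bimodule $\Omega^1A$, see \cite{CQ}. Affine formally smooth algebras are the noncommutative manifolds of \cite{CQ,KR} and the \emph{qurves} of \cite{LB}. Their schemes $\rep_nA$ of $n$-dimensional representations are smooth.

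Kapranov \cite{Ka} attached to every smooth affine variety $X$ a noncommutative formal completion $\C[X]^f$. Le Bruyn and Van de Weyer \cite{LV} computed it for $X=\rep_nA$. It is the completion, along the commutator filtration, of the \emph{root algebra} $\sqrt[n]{A}$ defined by
\[
\Hom(\sqrt[n]{A},B)=\Hom(A,M_n(B)),
\]
and this algebra is again affine and formally smooth. They go on to study path algebras of quivers, which model every $\rep_nA$ in the \'etale topology. Our concern is what can happen globally.

\begin{example}\label{standard}
Call an algebra \emph{standard} if it can be obtained from finite dimensional semisimple algebras and hereditary orders over smooth affine curves (among them the coordinate rings of these curves) by finitely many of the following operations:
\begin{enumerate}
\item finite direct products and Morita equivalences;
\item tensor algebras $T_A(P)$ of finitely generated projective bimodules;
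\item universal localizations $A_\Sigma$ at a finite set $\Sigma$ of maps between finitely generated projective modules;
\item amalgamated free products and HNN extensions over finite dimensional semisimple subalgebras;
\item root algebras.
\end{enumerate}
Standard algebras are affine and formally smooth. Free algebras, path algebras and group algebras of finitely generated virtually free groups are standard. The list collects the examples and constructions of \cite[\S1.2]{KR} and \cite[\S\S1--3]{LB}. The one proviso is that we form $\End_A(P)$ only for progenerators $P$; for other projective modules this algebra need not be affine.
\end{example}

Le Bruyn \cite[\S3]{LB} describes the classification of qurves as far out of reach, and settles the case of group algebras, where only standard examples occur. Two questions come before any classification. Is every noncommutative manifold standard, at least after localization? And is every formal completion $\C[X]^f$ the completion of a noncommutative manifold, as it is for $X=\rep_nA$? We will see that both answers are negative. To our knowledge, no noncommutative manifold was previously known to be non-standard.

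\begin{example}\label{clifford}
Let $S=\C[t_1,\dots,t_s]$ and let
\[
F=\sum_{j=0}^d f_jw^j,\qquad f_j\in S_{d-j},\quad f_d=1,
\]
be the equation of a hypersurface $Y\subset\PP^s$. Every hypersurface has such an equation in suitable coordinates. Take noncommuting variables $x_1,\dots,x_s$ which commute with $S$, and put $\xi=x_1t_1+\dots+x_st_s$. The \emph{Clifford algebra} $\Cl(F)$ is the quotient of $\C\langle x_1,\dots,x_s\rangle$ by the coefficients of $F(\xi)$, viewed as a polynomial in the $t_i$. For $F=w^d-f(t)$ this is Roby's algebra \cite{Ro}; for general $F$ see \cite{CK,KL}. For instance, a cubic form $f$ in four variables gives the algebra
\begin{equation}\label{roby}
\frac{\C\langle x_1,x_2,x_3,x_4\rangle}{\big((\lambda_1x_1+\dots+\lambda_4x_4)^3-f(\lambda)\ :\ \lambda\in\C^4\big)}
\end{equation}
with four generators and twenty relations.
\end{example}

In the next section we prove that $\Cl(F)$ is formally smooth for every smooth cubic threefold (Theorem \ref{smooth}). In section three we show that the representation varieties of a standard algebra have products of Jacobians as their Albanese varieties. In section four we conclude that $\Cl(F)$ is not standard for a very general cubic threefold, nor is \eqref{roby} for a very general $f$. For a very general cubic threefold the same holds for all localizations which keep a nonzero finite dimensional representation (Theorem \ref{exotic}). This gives a ten-parameter family of new noncommutative manifolds.

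The final section concerns all noncommutative manifolds. We prove that on a smooth projective model of an $m$-dimensional moduli space of simple representations, the holomorphic forms of degree $m$ and $m-1$ are sums of products of one-forms (Theorem \ref{forms}). This answers the second question.

\section{Clifford algebras.}

We keep the notation of Example \ref{clifford} and assume that $d,s\geq2$ and that $Y$ is smooth. Let $T$ be any algebra, $I$ an ideal of $T$ with $I^2=0$, and $\phi:\Cl(F)\to T/I$ an algebra map. Then $I$ is a $\Cl(F)$-bimodule. On $I\otimes S$ we have two $S$-linear operators, of degrees $1$ and $d-1$:
\[
a(y)=\xi y-y\xi,\qquad b(y)=\sum_jf_j\sum_{p+q=j-1}\xi^p\,y\,\xi^q .
\]
Both commute with left and right multiplication by $\xi$. Both composites send $y$ to $F(\xi)y-yF(\xi)=0$. So $a$ and $b$ form a two-periodic complex, of the kind introduced by Eisenbud \cite{Ei}.

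Choose lifts $\tilde x_i\in T$ of the $\phi(x_i)$ and put $\tilde\xi=\sum\tilde x_it_i$. The element $e=F(\tilde\xi)$ lies in $I\otimes S_d$. It commutes with $\tilde\xi$, so $a(e)=0$. Changing the lifts replaces $\tilde\xi$ by $\tilde\xi+z$ with $z\in I\otimes S_1$ arbitrary, and
\[
F(\tilde\xi+z)=e+b(z).
\]
Therefore $\phi$ lifts as soon as the sequence
\begin{equation}\label{middle}
I\otimes S_1\xrightarrow{\ b\ }I\otimes S_d\xrightarrow{\ a\ }I\otimes S_{d+1}
\end{equation}
is exact.

We first show that the periodic complex is exact away from $t=0$. Write $F_w$ and $F_i$ for the partial derivatives of $F$ with respect to $w$ and $t_i$. Differentiating the identity $F(\xi)=0$ in $\Cl(F)\otimes S$ with respect to $t_i$ gives
\begin{equation}\label{derivative}
F_i(\xi)=-\sum_jf_j\sum_{p+q=j-1}\xi^p\,x_i\,\xi^q .
\end{equation}
If $a(y)=0$, then $y$ commutes with $\xi$, and so
\[
F_w(\xi)y=b(y),\qquad F_i(\xi)y=-b(x_iy).
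\]
Suppose instead that $b(y)=0$. Modulo $\im a$ we have $\xi^py'\equiv y'\xi^p$ for every $y'\in I\otimes S$. Hence $F_w(\xi)y\equiv b(y)=0$, and by \eqref{derivative}
\[
F_i(\xi)y\equiv-\sum_jf_j\sum_{p+q=j-1}x_i\,\xi^q\,y\,\xi^p=-x_i\,b(y)=0 .
\]
Let $S[w]$ act on the complex, with $w$ acting as left multiplication by $\xi$. We have shown that all partial derivatives of $F$ annihilate both $\ker a/\im b$ and $\ker b/\im a$. As $Y$ is smooth, these derivatives generate an ideal containing a power of each $t_i$. So the complex becomes exact after inverting any $t_i$.

This means that we have an exact complex of quasi-coherent sheaves on $\PP^{s-1}$,
\[
\cdots\xrightarrow{\,a\,}I\otimes\Oscr(c_3)\xrightarrow{\,b\,}I\otimes\Oscr(c_2)\xrightarrow{\,a\,}I\otimes\Oscr(c_1)\xrightarrow{\,b\,}I\otimes\Oscr(c_0)\xrightarrow{\,a\,}\cdots
\]
with $c_0=d$, $c_1=1$ and $c_{j+2}=c_j-d$. Let $K_j$ be the kernel of the map leaving $I\otimes\Oscr(c_j)$. There are exact sequences
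\[
0\to K_{j+1}\to I\otimes\Oscr(c_{j+1})\to K_j\to0 .
\]
The homology of \eqref{middle} is the cokernel of $H^0(I\otimes\Oscr(c_1))\to H^0(K_0)$, so it embeds in $H^1(K_1)$. Line bundles on $\PP^{s-1}$ have no intermediate cohomology, whence
\[
H^1(K_1)\hookrightarrow H^2(K_2)\hookrightarrow\cdots\hookrightarrow H^{s-1}(K_{s-1}).
\]
Top cohomology is right exact, so the last space is a quotient of
\[
I\otimes H^{s-1}(\PP^{s-1},\Oscr(c_s)),
\]
which vanishes when $c_s>-s$. Now $c_2=0$, $c_3=1-d$ and $c_4=-d$, while $c_s=2-s$ if $d=2$. We have proved the following.

\begin{theorem}\label{smooth}
Let $F$ define a smooth hypersurface of degree $d$ in $\PP^s$. If $d=2$, or $s=2$, or $d=3$ and $s\leq4$, then $\Cl(F)$ is formally smooth. In particular, the Clifford algebra of every smooth cubic threefold is formally smooth.
\end{theorem}

The case $d=2$ is classical. For binary cubic forms the statement follows from Haile's theorem \cite{Ha} that the algebra is Azumaya over an affine elliptic curve. On cubic threefolds, the closest earlier result is the vanishing of $\Ext^2$ for Ulrich bundles, see Lahoz, Macr\`i and Stellari \cite{LMS}, which accounts for the smoothness of the schemes $\rep_n\Cl(F)$. Formal smoothness is much stronger, because it involves all bimodules. For instance, $U(\mathfrak{sl}_2)$ has smooth representation schemes and is not formally smooth.

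\section{Albanese varieties.}

For an irreducible smooth variety $X$, let $\Alb X$ be the Albanese variety of a smooth projective model. It is a birational invariant, it commutes with products, and morphisms of smooth varieties induce homomorphisms. Rational maps from a unirational variety to an abelian variety are constant. Consequently, a dominant rational map whose general fibre is irreducible and unirational induces an isomorphism of Albanese varieties. This applies when the general fibre is a vector space, or is homogeneous under a connected linear group.

We say that an affine formally smooth algebra $A$ has \emph{property $(J)$} if, for all $n$ and all components $X$ of $\rep_nA$, the variety $\Alb X$ is isomorphic to a (possibly empty) product of Jacobians of curves. Polarizations are disregarded. We say that $A$ has \emph{property $(J')$} if each $\Alb X$ is a direct factor of such a product.

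If $R$ is semisimple and finite dimensional, the components of $\rep_nR$ are orbits $GL_n/H$, where $H$ is a product of general linear groups. They are rational, so $R$ has property $(J)$.

Next, let $A$ be a hereditary order over a smooth affine curve $C$, and let $X$ be a component of $\rep_nA$. A finite dimensional module splits according to its support in $C$. At each point there are only finitely many isomorphism classes of modules of given dimension, since these are nilpotent representations of a cyclic quiver. So, on a dense open subset of $X$, the summand supported at the ramification points is a fixed module. Away from these points $A$ is Morita equivalent to the coordinate ring, by Tsen's theorem. The other summand therefore corresponds to a torsion sheaf of some fixed length $k$. These sheaves form an irreducible family, whose general member is a sum of $k$ distinct points. Thus $X$ maps rationally onto $\operatorname{Sym}^kC$, with a single $GL_n$-orbit as general fibre. Hence $\Alb X$ is zero or the Jacobian of the completion of $C$.

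We now follow a component $X$ through the operations of Example \ref{standard}. We use repeatedly that torsors under products of general linear groups are Zariski locally trivial.

(1) For $A\times B$, we have $X=GL_n\times^{GL_p\times GL_q}(X_A\times X_B)$, with $X_A$ and $X_B$ components for $A$ and $B$. So $\Alb X=\Alb X_A\times\Alb X_B$. A Morita equivalence identifies the quotient stack $[X/GL_n]$ with some $[X'/GL_{n'}]$. Then $X\times GL_{n'}$ is birational to $X'\times GL_n$, and $\Alb X=\Alb X'$.

(2) The variety $\rep_nT_A(P)$ is a vector bundle over $\rep_nA$. Its fibre at $V$ is the space of bimodule maps $P\to\End_\C(V)$.

(3) The variety $\rep_nA_\Sigma$ is open in $\rep_nA$.

(4) For $R$ semisimple we have
\[
\rep_n(A*_RB)=\rep_nA\times_{\rep_nR}\rep_nB .
\]
Over a component $GL_n/H$ of $\rep_nR$, components for $A$ and $B$ have the form $X_A=GL_n\times^HX'_A$ and $X_B=GL_n\times^HX'_B$. Here $X'_A$ and $X'_B$ are irreducible, because $H$ is connected. Then $X=GL_n\times^H(X'_A\times X'_B)$ is birational to $GL_n/H\times X'_A\times X'_B$, and $\Alb X=\Alb X_A\times\Alb X_B$. For an HNN extension of $A$ over $R$, a point of $X$ is a representation of $A$ together with an isomorphism between its two restrictions to $R$. So $X$ is a Zariski locally trivial bundle, with fibre such a group $H$, over a component of $\rep_nA$.

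(5) By the defining property, $\rep_n\sqrt[k]{A}=\rep_{nk}A$.

In every case, $\Alb X$ is a product of Albanese varieties of components of the algebras we started from. Finally, suppose that $B$ is a \emph{retract} of $A$, so that the identity of $B$ factors through $A$. Then each component of $\rep_nB$ is a retract of a component of $\rep_nA$, and its Albanese variety is a direct factor of that of the latter. To sum up:

\begin{proposition}\label{jacobian}
Every standard algebra has property $(J)$. Property $(J')$ is preserved by the operations $(1)$--$(5)$ and by passing to retracts.
\end{proposition}

\section{Cubic threefolds.}

Let $F$ define a smooth cubic threefold $Y\subset\PP^4$, with intermediate Jacobian $(J(Y),\Theta)$. We recall the dictionary between representations of $\Cl(F)$ and vector bundles on $Y$, which goes back to Van den Bergh \cite{VdB}, see also \cite{CKM,CK}.

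An $n$-dimensional representation turns $\xi$ into a matrix of linear forms, and defines a sheaf $E$ by
\begin{equation}\label{linear}
0\to\Oscr_{\PP^4}(-1)^n\xrightarrow{\ w-\xi\ }\Oscr_{\PP^4}^n\to E\to0 .
\end{equation}
The matrix $w-\xi$ divides $F(w)-F(\xi)=F(w)$, so $E$ is a sheaf on $Y$. It is maximal Cohen--Macaulay, hence locally free, and its rank is $n/3$. Bundles on $Y$ with a linear resolution of this shape are called \emph{Ulrich bundles}. Conversely, the matrix resolving an Ulrich bundle is invertible at the point $t=0$, which is not on $Y$, so it can be normalized to $w-\xi$. Then $w$ acts as $\xi$ on $\bigoplus_kH^0(E(k))=S^n$, and $F(\xi)=0$. Minimal resolutions are unique, so the $GL_n$-orbits in $\rep_n\Cl(F)$ are the isomorphism classes of Ulrich bundles of rank $n/3$.

Let $\mathcal M$ be the moduli space of stable rank two bundles on $Y$ with $c_1=0$ and $c_2=2$. Here stability means the absence of nonzero sections. We use two results of Markushevich--Tikhomirov, Iliev--Markushevich and Druel, in the form given by Beauville \cite[Cor.~1.3, Prop.~5.2]{Be}. First, $E'(1)$ is Ulrich for every $E'\in\mathcal M$. Second, the Abel--Jacobi map defined by the second Chern class identifies $\mathcal M$ with an open subset of a translate of $J(Y)$.

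The resolution \eqref{linear} determines the Chern classes of $E$ and gives $H^0(E(-1))=0$. So $E\mapsto E(-1)$ defines a surjective morphism $\rep_6\Cl(F)\to\mathcal M$, whose fibres are the $GL_6$-orbits. Let $X_6$ be a component which dominates $\mathcal M$. It is a union of orbits, and we obtain:

\begin{proposition}\label{six}
The Abel--Jacobi map induces an isomorphism $\Alb X_6\simeq J(Y)$.
\end{proposition}

Clemens and Griffiths \cite{CG} proved that $(J(Y),\Theta)$ is not a product of Jacobians as a \emph{polarized} abelian variety. If $J(Y)$ has Picard number one, then $\Theta$ is its only principal polarization. In that case $J(Y)$ is not a product of Jacobians even as an abstract abelian variety, and $\Cl(F)$ does not have property $(J)$.

The condition on the Picard number holds for a very general cubic of the form $w^3-f(t)$. Indeed, let $\omega$ be a primitive cube root of unity. By Allcock, Carlson and Toledo \cite{ACT}, the intermediate Jacobians of these cubics fill an open subset of the complex four-ball which parametrizes principally polarized abelian fivefolds with a $\Z[\omega]$-action of signature $(4,1)$. By Shimura \cite{Sh}, a very general member of this family has endomorphism algebra $\Q(\omega)$. The Rosati involution is complex conjugation, so the Picard number is one. The Picard number jumps only along a countable union of closed subvarieties. It therefore equals one for a very general cubic threefold as well.

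To treat localizations and retracts, we need three more results.
\begin{itemize}
\item On a product of Jacobians, every integral Hodge class in $H_2$ is algebraic (Beckmann and de Gaay Fortman \cite{BG}).
\item If $Y$ is very general, the class of every curve on $J(Y)$ is an even multiple of the minimal class $\Theta^4/4!$ (Engel, de Gaay Fortman and Schreieder \cite{EGS}).
\item The moduli space of Ulrich bundles of a given rank $r\geq2$ on $Y$ is irreducible (Feyzbakhsh and Pertusi \cite{FP}). Its points are the isomorphism classes of semisimple representations, so the smooth variety $\rep_{3r}\Cl(F)$ is connected, and hence irreducible.
\end{itemize}
The first property passes to direct factors, by pushing a class forward along the inclusion and then along the projection. So, by the second result, $J(Y)$ is not a direct factor of a product of Jacobians when $Y$ is very general.

Now let $\Cl(F)_\Sigma$ be a universal localization, with $\Sigma$ finite, which has a representation $V$ of dimension $3r>0$. Then $\rep_{6r}\Cl(F)_\Sigma$ contains $V\oplus V$, so it is a dense open subset of the irreducible variety $X=\rep_{6r}\Cl(F)$. Fix $V_0\in X_6$ and consider
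\[
X_6\longrightarrow X\longrightarrow J(Y).
\]
The first map adds the summand $V_0^{\oplus(r-1)}$. The second is the Abel--Jacobi map of the second Chern class, up to translation. As $\operatorname{Pic}Y=\Z$, the first Chern class is constant on $X_6$, so adding a fixed summand changes the second Chern class by a constant. By Proposition \ref{six}, the composite induces an isomorphism $\Alb X_6\simeq J(Y)$. Thus $J(Y)$ is a direct factor of $\Alb X$, and $\Cl(F)_\Sigma$ does not have property $(J')$ when $Y$ is very general.

Together with Theorem \ref{smooth} and Proposition \ref{jacobian}, this proves:

\begin{theorem}\label{exotic}
Let $F$ define a smooth cubic threefold $Y$, so that $\Cl(F)$ is an affine formally smooth algebra.
\begin{enumerate}
\item[(a)] If $J(Y)$ has Picard number one, then $\Cl(F)$ is not standard. This applies to a very general $F$, and to the algebra \eqref{roby} of a very general cubic form $f$.
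\item[(b)] If $Y$ is very general, then no localization $\Cl(F)_\Sigma$ with a nonzero finite dimensional representation is standard. This remains true if passing to a retract is added to the operations of Example \ref{standard}.
\end{enumerate}
\end{theorem}

The list of standard algebras cannot be completed by countably many sporadic examples. Suppose we add countably many affine formally smooth algebras as building blocks. By section three, every resulting Albanese variety is a product of Jacobians and of members of a fixed countable set of abelian varieties. If $J(Y)$ has Picard number one, it is simple and is not a Jacobian, so it would have to belong to that set. It also determines $Y$, by the uniqueness of its principal polarization and the Torelli theorem \cite{CG}. Hence only countably many such cubics can be reached.

\section{Holomorphic forms.}

We now show that noncommutative manifolds, although more varied than quivers and curves, produce only special varieties. Let $A$ be any affine formally smooth algebra. The simple representations in $\rep_nA$ form a principal $PGL_n$-bundle over a smooth variety, whose tangent space at $V$ is $\Ext^1_A(V,V)$. Let $M$ be a component of this moduli space, $m\geq1$ its dimension, and $\overline M$ a smooth projective compactification. For $n=1$, the variety $M$ is just a component of $\operatorname{Spec}A_{ab}$.

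We will express the diagonal of $M$ as a Chern class. For projective moduli spaces this is the method of Ellingsrud and Str{\o}mme \cite{ES} and Beauville \cite{Be2}. The bundle involved is the double tangent bundle of Kontsevich and Rosenberg \cite[\S1.3.4]{KR}. The difficulty is that $M$ is not proper and $A$ comes with no compactification. We will extend the relevant projective modules across boundary divisors, in the spirit of Langton \cite{La}, and then let cycles act on forms as in Bloch and Srinivas \cite{BS}.

We begin with two ring-theoretic facts. The first is due to Bondal and Zhdanovskiy \cite{BZ}, and we include the short argument.

\begin{proposition}\label{coherent}
Let $O$ be a commutative noetherian $\C$-algebra and $B=A\otimes O$. Then $B$ is left and right coherent, and $\operatorname{gldim}B\leq\operatorname{gldim}O+1$.
\end{proposition}

\begin{proof}
Every left $B$-module $N$ sits in an exact sequence
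\begin{equation}\label{bar}
0\to\Omega^1A\otimes_AN\to A\otimes N\to N\to0 .
\end{equation}
As $\Omega^1A$ is a finitely generated projective bimodule, the first term is a direct summand of $(A\otimes N)^r=(B\otimes_ON)^r$, naturally in $N$. This bounds the global dimension.

By Chase's criterion, for coherence it suffices to show that any product $N=\prod B$ is flat. It is flat over $O$, so \eqref{bar} is a flat resolution. For a right module $N'$, the group $\Tor_1^B(N',N)$ therefore embeds naturally in $(N'\otimes_ON)^r$. The map $N'\otimes_ON\to\prod(N'\otimes_OB)$ is injective: it is bijective for finitely generated $O$-modules $N'$, and $B$ is flat over $O$. So $\Tor_1^B(N',N)$ embeds in $\prod\Tor_1^B(N',B)=0$. The other side is symmetric.
\end{proof}

Choose an irreducible affine variety $U$ and an \'etale map $\pi:U\to M$ over which the $PGL_n$-bundle has a section. This gives an action of $A$ on $\mathcal V=\Oscr_U^n$, with simple fibres $V_u$. Choose an open embedding $j:U\to W$ in a smooth projective variety such that $\pi$ extends to a morphism $W\to\overline M$. Put $\Ascr=A\otimes\Oscr_W$ and
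\[
\mathcal G=A\otimes\Oscr_W^n,\qquad\mathcal L=\ker(\mathcal G\to j_*\mathcal V),
\]
where the map is given by the action. By \eqref{bar}, the restriction $\mathcal L|_U$ is a finitely generated projective $A\otimes\C[U]$-module.

\medskip
\emph{Extension across the boundary.} Let $D$ be a prime divisor of $W$ outside $U$, with discrete valuation ring $O_D$ and residue field $\kappa$. The stalk of $\mathcal G/\mathcal L$ at $D$ is a torsion free $O_D$-module of rank $n$, possibly not finitely generated. Any $n+1$ of its elements satisfy a linear relation in which some coefficient is a unit. So its reduction has dimension at most $n$ over $\kappa$.

The image of $\mathcal L$ in $\mathcal G\otimes\kappa$ thus has codimension at most $n$. It is finitely generated over $A\otimes\kappa$, as is any submodule of finite codimension in a finitely generated module over an affine algebra. There are finitely many divisors $D$, and $\mathcal L$ is the union of its coherent $\Oscr_W$-subsheaves. A large enough such subsheaf therefore generates an $\Ascr$-submodule $\mathcal I\subset\mathcal L$ with
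\[
\mathcal I|_U=\mathcal L|_U\qquad\text{and}\qquad\dim_\kappa(\mathcal G/\mathcal I)\otimes\kappa\leq n\quad\text{for every }D .
\]

By Proposition \ref{coherent}, both $\mathcal I$ and the right module
\[
\mathcal Q=\mathcal Hom_{\Ascr}(\mathcal I,\Ascr)
\]
are locally finitely presented. The stalk of $\mathcal Q$ at $D$ is the kernel of a map between free modules over $A\otimes O_D$. This ring has global dimension at most two, so the stalk is projective.

Projectivity of a finitely presented module spreads from the generic point of $D$ to a neighbourhood. The bound on the dimension spreads to an open subset of $D$: only finitely many relations are needed to say that the span of at most $n$ given elements contains the generators and is stable under $A$. Hence there is an open set $W^\circ\supset U$, with complement of codimension at least two in $W$, such that
\begin{itemize}
\item $\mathcal Q$ is locally projective over $W^\circ$;
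\item the fibre $(\mathcal G/\mathcal I)_y$ has dimension at most $n$ for all $y\in W^\circ$.
\end{itemize}
On $W^\circ$, the dual $\mathcal P=\mathcal Q^\vee$ is locally projective, and the inclusion of $\mathcal I$ factors as $\mathcal I\to\mathcal P\to\mathcal G$. The cokernel $C_y$ of $\mathcal P_y\to\mathcal G_y$ is a quotient of $(\mathcal G/\mathcal I)_y$, so $\dim C_y\leq n$. For $y\in U$ we have $\mathcal P_y=\mathcal L_y$ and $C_y=V_y$.

\medskip
\emph{The diagonal.} On $W^\circ\times U$, with $\mathcal V$ placed on the second factor, consider the map of vector bundles
\[
\sigma:\mathcal G^\vee\otimes_A\mathcal V\longrightarrow\mathcal Q\otimes_A\mathcal V .
\]
Its fibre at $(y,u)$ is $\Hom_A(\mathcal G_y,V_u)\to\Hom_A(\mathcal P_y,V_u)$. The source is trivial of rank $n^2$. At $(u,u)$ the kernel is $\C$ and the cokernel is $\Ext^1_A(V_u,V_u)$, so the target has rank $n^2+m-1$. The locus where $\sigma$ fails to be injective thus has expected codimension $m$, and all its components have dimension at least $m$.

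The kernel at $(y,u)$ is $\Hom_A(C_y,V_u)$. Since $V_u$ is simple of dimension $n$, this is nonzero only when $C_y\simeq V_u$. For a given $y$, that happens for finitely many $u$. So the part of the locus lying over $W^\circ\setminus U$ has dimension at most $m-1$. It follows that the locus is the closure of $U\times_MU$, and that it has the expected codimension.

By Proposition \ref{coherent}, the complex $\mathcal Q\otimes^L_A\mathcal V$ is perfect on all of $W\times U$. Extend its class to an element $\rho\in K_0(W\times W)$. The Thom--Porteous formula \cite[Thm.~14.4]{Fu} on $W^\circ\times U$ gives an equality of cycle classes
\begin{equation}\label{diagonal}
c_m(\rho)=\sum_i\mu_i\Gamma_i+Z_1+Z_2,\qquad\mu_i>0 .
\end{equation}
Here the $\Gamma_i$ are the closures of the components of $U\times_MU$. The cycle $Z_1$ is supported on $(W\setminus W^\circ)\times W$, and $Z_2$ on $W\times(W\setminus U)$.

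Let a cycle class $z$ of codimension $m$ act on $H^*(W,\C)$ by $z(\beta)=p_{2*}(z\cdot p_1^*\beta)$. This action preserves Hodge types. Take $\alpha\in H^0(\overline M,\Omega^k)$ with $k\geq m-1$, and put $\beta=\pi^*\alpha$. Then $Z_1(\beta)=0$, because $\beta$ vanishes on subvarieties of dimension at most $m-2$. Also $Z_2(\beta)=0$, because this is a class of type $(k,0)$ supported on a proper subvariety. On a resolution of $\Gamma_i$ we have $p_1^*\beta=p_2^*\beta$, and $p_2$ is generically finite and dominant. So $\Gamma_i(\beta)$ is a positive multiple of $\beta$. By \eqref{diagonal},
\begin{equation}\label{multiple}
c_m(\rho)(\beta)=\nu\beta\qquad\text{for some }\nu>0 .
\end{equation}

\medskip
\emph{The Chern character.} Let
\[
\theta:H^*(W\times W,\C)\longrightarrow H^*(W,\C)\otimes H^0(W,\Omega^*)
\]
be the ring homomorphism which kills the spaces $H^{p,q}$ with $q>0$ in the second K\"unneth factor. We claim that
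\begin{equation}\label{level}
\theta(\ch\rho)\in H^*(W,\C)\otimes\big(\C\oplus\pi^*H^0(\overline M,\Omega^1)\big).
\end{equation}

The module $\mathcal Q$ has a resolution by finite sums of modules $A\otimes\Oscr_W(-i)$. By Proposition \ref{coherent}, its $\Ext$ groups with all quasi-coherent $\Ascr$-modules vanish above a fixed degree. So, in the derived category, it is a direct summand of a truncation of this resolution. Hence $\mathcal Q$ is a perfect module over the tensor product of $A$ with the dg category $\Perf W$. By the K\"unneth formula, it has a Chern character in
\[
\bigoplus_lHH_{-l}(W)\otimes HH_l(A).
\]
The Chern character in Hochschild homology is natural for dg functors, see \cite{Shk}. The Hochschild--Kostant--Rosenberg isomorphism carries it to the usual Chern character in Hodge cohomology \cite{Ca}. Apply this to the functor $-\otimes^L_A\mathcal V$, and expand $\theta(\ch\rho)$ in a basis of $H^*(W,\C)$. We find that the coefficients are holomorphic forms on $W$ whose restrictions to $U$ lie in the images of the maps
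\[
HH_l(A)\to HH_l(M_n(\C[U]))=\Omega^l(U).
\]

Since $\Omega^1A$ is projective, $HH_l(A)=0$ for $l\geq2$. So only constants and one-forms occur. The image of $HH_1(A)$ consists of the forms $\sum_i\tr(g_i\,dh_i)$ with $g_i,h_i\in A$ and $\sum_i[g_i,h_i]=0$. On $\rep_nA$, such a form is invariant. Its contraction with $\gamma\in\mathfrak{gl}_n$ is
\[
\sum_i\tr(g_i[\gamma,h_i])=\sum_i\tr(\gamma[h_i,g_i])=0,
\]
so it descends to $M$. A form on $M$ whose pull-back is holomorphic on $W$ is holomorphic on $\overline M$, as one sees by taking the trace along $\pi$. This proves \eqref{level}.

Now $c_m(\rho)$ is a polynomial in the components of $\ch\rho$. By \eqref{level}, the second K\"unneth factors of $\theta(c_m(\rho))$ lie in the algebra generated by $\pi^*H^0(\overline M,\Omega^1)$. The class $c_m(\rho)(\beta)$ has type $(k,0)$, so it depends only on $\theta(c_m(\rho))$ and lies in that algebra too. As $\pi^*$ is injective, \eqref{multiple} yields:

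\begin{theorem}\label{forms}
Let $A$ be an affine formally smooth algebra. Let $M$ be a component, of dimension $m\geq1$, of the moduli space of its simple $n$-dimensional representations, and let $\overline M$ be a smooth projective model of $M$. Then
\[
\textstyle\bigwedge^kH^0(\overline M,\Omega^1)\longrightarrow H^0(\overline M,\Omega^k)
\]
is surjective for $k=m$ and $k=m-1$. In particular, either $\overline M$ has geometric genus zero, or its Albanese map is generically finite onto its image.
\end{theorem}

\begin{example}
Let $Z$ be a smooth projective variety of dimension $m\geq2$ with a nonzero holomorphic $m$-form and no holomorphic one-forms. One may take a K3 surface, a simply connected Calabi--Yau manifold, or a smooth hypersurface of degree at least $m+2$ in $\PP^{m+1}$. Let $X$ be a smooth affine variety birational to $Z$ or to $Z\times\PP^1$.

By Theorem \ref{forms}, the variety $X$ is not a moduli space of simple representations of any affine formally smooth algebra $A$. It is not a component of any $\rep_nA$ either, since $\rep_nA=\rep_1\sqrt[n]{A}$. Completion along the commutator filtration does not change the abelianization. So Kapranov's algebra $\C[X]^f$ is not the completion of an affine formally smooth algebra.
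\end{example}

For $m\leq3$, Theorem \ref{forms} says that the whole algebra of holomorphic forms on $\overline M$ is generated by one-forms. We have not proved this for larger $m$. Our argument would give it if the projective module $\mathcal P$ could be extended, with fibres $C_y$ of dimension at most $n$, over all of some compactification, rather than in codimension one. We also leave open which abelian varieties, besides products of Jacobians and of intermediate Jacobians of cubic threefolds, arise from noncommutative manifolds.

\end{document}
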